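\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\repdim}{\operatorname{repdim}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\Soc}{\operatorname{Soc}\nolimits}
\newcommand{\gldim}{\operatorname{gldim}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\op}{{\operatorname{op}\nolimits}}
\newcommand{\rrad}{\mathfrak{r}}
\renewcommand{\L}{\Lambda}
\newcommand{\extto}{\xrightarrow}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}

\begin{document}

\title{An exchange theorem for Auslander generators}
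\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L$ be an artin algebra of representation dimension three, and let $X$ be a generator-cogenerator which is not an Auslander generator. We prove that at most two indecomposable modules complete $X$ to an Auslander generator. Given one of them, we determine whether the other exists and construct it. The two are always linked by an exchange sequence, so the resulting endomorphism rings are derived equivalent. For selfinjective algebras with radical cube zero, we determine all slices that give Auslander generators.
\end{abstract}

\maketitle

\section*{Introduction}

Auslander~\cite{A} defined the representation dimension of an artin algebra $\L$ as the least global dimension of $\End_\L(M)$, where $M$ runs through the generator-cogenerators of $\L$. It is at most two exactly when $\L$ is of finite representation type, so three is the first value to occur in infinite type. A generator-cogenerator attaining the minimum is an \emph{Auslander generator}. It is \emph{minimal} if none of its proper direct summands is an Auslander generator.

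Suppose that $\L$ has representation dimension three and that $M=X\oplus N$ is a basic Auslander generator, with $N$ indecomposable and neither projective nor injective. Write $\Omega_XN$ for the kernel of the minimal right $\add X$-approximation of $N$, and $\Omega_X^-N$ for the cokernel of the minimal left one. Lada~\cite[Theorem 2.3]{L1} treated the case where the almost split sequence starting at $N$ has its middle term in $\add X$. She proved that $X\oplus\tau^{-1}N$ is then an Auslander generator if and only if $\Omega_XN$ is in $\add(M\oplus\tau^{-1}N)$. Other work in this direction also starts from a prescribed mutation. Hu and Xi~\cite{HX} obtained derived equivalences from exchange sequences, and Hu and Yin~\cite{HY} showed that mutation along an almost split sequence preserves finiteness of the global dimension. The most general criterion we know is that of Tomonaga~\cite{T}, who determined, for every $d$, when a silting mutation preserves the property of having global dimension at most $d$. These results do not say which other modules can take the place of $N$. That question has been answered for tilting modules~\cite{HU} and for cluster tilting objects~\cite{BMRRT},~\cite{IY}, but the answers rest on the vanishing of self-extensions, which fails for Auslander generators in general.

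In this paper we find all replacements of $N$, assuming only that $N$ cannot simply be deleted from $M$. This assumption holds whenever $M$ is minimal. We prove that \emph{there is at most one indecomposable module $N'\not\simeq N$ such that $X\oplus N'$ is an Auslander generator. It exists if and only if $\Omega_XN\oplus\Omega_X^-N$ has, up to isomorphism, exactly one indecomposable direct summand outside $\add M$, and then $N'$ is this summand.} Nothing is assumed about almost split sequences or self-extensions, and the existence of an exchange sequence between $N$ and $N'$ is part of the conclusion.

Section 1 collects the relative homological algebra that we use. In Section 2 we prove the main result, Theorem~\ref{main}, and deduce Lada's criterion without the hypothesis on the almost split sequence. In Section 3 we decide which slices, and which mutations of slices, give Auslander generators of a selfinjective algebra with radical cube zero. This answers the question at the end of~\cite{L1}, in both the tame and the wild case. Section 4 contains a mutation that does not come from an almost split sequence, and examples showing that the main result fails if $N$ can be deleted or if the representation dimension is larger than three. We also answer in the negative a question from~\cite{L2} on the number of summands of a minimal Auslander generator.

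\section{Preliminaries}

Throughout, $\L$ is an artin algebra and modules are finitely generated left modules, considered up to isomorphism. We write $D$ for the usual duality and $\tau$ for the Auslander-Reiten translation. A morphism is \emph{radical} if it lies in the Jacobson radical of $\mod\L$. In a short exact sequence, the epimorphism is right minimal if and only if the monomorphism is radical, and dually.

Let $Y$ be a module. As in~\cite{AS}, a short exact sequence is \emph{$F_Y$-exact} if it stays exact under $\Hom_\L(Y,-)$, and \emph{$F^Y$-exact} if it stays exact under $\Hom_\L(-,Y)$. Both classes are closed under pushouts and pullbacks. If $Y$ is a generator-cogenerator, the minimal right and left $\add Y$-approximations of a module $C$ give exact sequences
\[0\to\Omega_YC\to Y_0\to C\to0\qquad\text{and}\qquad 0\to C\to Y^0\to\Omega_Y^-C\to0,\]
which are $F_Y$-exact and $F^Y$-exact respectively. We let $\pd_{F_Y}C$ be the infimum of all $n\geq0$ such that $\Omega_Y^nC$ is in $\add Y$. The following result goes back to Auslander; see~\cite[Proposition 1.1]{L1}.

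\begin{prop}\label{gldim}
Let $Y$ be a generator-cogenerator and $d\geq1$. Then $\gldim\End_\L(Y)\leq d+2$ if and only if $\pd_{F_Y}C\leq d$ for every module $C$.
\end{prop}

Since $\gldim\End_\L(Y)$ is unchanged when $Y$ is replaced by $DY$, this proposition and the lemmas below have duals, which we use freely.

By an \emph{$F_Y$-monomorphism} we mean the first map of an $F_Y$-exact sequence.

\begin{lem}\label{mono}
The class of $F_Y$-monomorphisms contains the split monomorphisms and is closed under direct sums and compositions. If $gf$ is an $F_Y$-monomorphism, then so is $f$.
\end{lem}

\begin{proof}
A sequence is $F_Y$-exact if and only if it is $F^{\tau Y}$-exact (see~\cite{AS} or~\cite[IV.4]{ARS}). Hence $f$ is an $F_Y$-monomorphism if and only if $\Hom_\L(f,\tau Y\oplus D\L)$ is surjective. All the claims follow.
\end{proof}

Let $X$ be a generator-cogenerator. An \emph{exchange sequence} for $X$ is a nonsplit exact sequence
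\[0\to U\to E\to V\to0,\]
with $U$ and $V$ indecomposable and $E$ in $\add X$, which is both $F_X$-exact and $F^X$-exact. We call $(U,V)$ an \emph{exchange pair}, $U$ a \emph{left end} and $V$ a \emph{right end}. Neither $U$ nor $V$ is in $\add X$, and both maps are radical. Thus $U\simeq\Omega_XV$ and $V\simeq\Omega_X^-U$, so each end determines the other. Exchange sequences are almost $\add X$-split in the sense of Hu and Xi, and the next result is contained in~\cite[Theorem 3.5 and the proof of Lemma 3.4]{HX}.

\begin{prop}\label{HX}
For an exchange sequence as above, set $M=X\oplus U$. Then
\[T=\Hom_\L(M,X)\oplus\Coker\bigl(\Hom_\L(M,U)\to\Hom_\L(M,E)\bigr)\]
is a tilting $\End_\L(M)^\op$-module of projective dimension at most one, with endomorphism ring $\End_\L(X\oplus V)$. In particular, $\End_\L(X\oplus U)$ and $\End_\L(X\oplus V)$ are derived equivalent.
\end{prop}

\section{Complements and mutation}

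In this section we fix a generator-cogenerator $X$, and all exchange sequences are taken with respect to $X$. Up to and including Theorem~\ref{main}, we assume that
\[\gldim\End_\L(X)>3.\]
A \emph{complement} of $X$ is an indecomposable module $N$ with $\gldim\End_\L(X\oplus N)\leq3$. No complement is in $\add X$. We locate the complements by comparing them with the exchange pairs, so we first show that exchange pairs exist. The first lemma is a relative version of the connection between syzygies and torsionfree modules in~\cite{AB}.

\begin{lem}\label{ends}
Let $U$ be an indecomposable module, not in $\add X$, which admits an $F_X$-monomorphism into a module in $\add X$. Then $U$ is a left end. In particular, for every module $C$, each indecomposable direct summand of $\Omega_XC$ is in $\add X$ or is a left end, and there is at least one exchange pair.
\end{lem}

\begin{proof}
Consider the exact sequence $0\to U\extto{u}E\extto{v}V\to0$, where $u$ is the minimal left $\add X$-approximation. The given $F_X$-monomorphism factors through $u$, so the sequence is $F_X$-exact by Lemma~\ref{mono}. The map $u$ is radical because $U$ is indecomposable and not in $\add X$. Hence the sequence does not split and $U\simeq\Omega_XV$. The right approximation $v$ is radical because $u$ is left minimal, so $V$ has no nonzero summand in $\add X$. Thus $\Omega_XV'\neq0$ for every nonzero summand $V'$ of $V$. As $\Omega_XV$ is indecomposable, so is $V$, and $U$ is a left end.

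The inclusion of a summand of $\Omega_XC$ into the right approximation of $C$ is an $F_X$-monomorphism, which gives the second claim. By Proposition~\ref{gldim}, some $\Omega_XC$ is not in $\add X$, which gives the last.
\end{proof}

\begin{lem}\label{onepair}
If $(U,V)$ is the only exchange pair, then $U$ and $V$ are complements.
\end{lem}

\begin{proof}
Set $M=X\oplus U$. Every module in $\add M$ admits an $F_X$-monomorphism into a module in $\add X$. For every $C$, the module $\Omega_MC$ admits an $F_M$-monomorphism, and hence an $F_X$-monomorphism, into a module in $\add M$. Composing the two and applying Lemma~\ref{ends}, we see that each indecomposable summand of $\Omega_MC$ is in $\add X$ or is isomorphic to $U$. So $U$ is a complement by Proposition~\ref{gldim}. The claim for $V$ is dual.
\end{proof}

The next lemma is the key step. It produces an exchange sequence starting at a complement from any exchange sequence that ends elsewhere.

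\begin{lem}\label{key}
Let $N$ be a complement and $M=X\oplus N$. Suppose that there is an exchange sequence $(\eta)\colon0\to U\to E\to V\to0$ with $V\not\simeq N$. Let
\[(\xi)\colon 0\to M_1\extto{r}M_0\extto{p}V\to0\]
be exact, with $p$ a minimal right $\add M$-approximation.
\begin{enumerate}
\item[(a)] The sequence $(\xi)$ is a pushout of $(\eta)$, and $N$ is a direct summand of $M_1$.
\item[(b)] The module $N$ is a left end, and the exchange sequence starting at $N$ is $F_M$-exact. In particular, $\Omega_X^-N$ is indecomposable and not in $\add M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $E\to V$ factors through $p$, so $(\xi)$ is the pushout of $(\eta)$ along some $h\colon U\to M_1$. Since $N$ is a complement, $M_1$ is in $\add M$. If $N$ were not a summand of $M_1$, then $M_1$ would be in $\add X$. Then $h$ would extend to $E$, and $(\xi)$ would split. This is impossible, because $V$ is not in $\add M$.

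(b) Write $M_0=X_1\oplus N^b$ with $X_1$ in $\add X$, and let $J$ be the radical of $\End_\L(N)$. Restricting $r$ to a summand $N$ of $M_1$ gives an $F_M$-monomorphism $f_1\colon N\to X_1\oplus N^b$. Since $r$ is radical, the $b$ components $N\to N$ of $f_1$ lie in $J$. For $t\geq1$, set $X_{t+1}=X_t\oplus X_1^{b^t}$ and define $f_{t+1}$ as the composition
\[N\extto{f_t}X_t\oplus N^{b^t}\extto{1\oplus f_1\oplus\cdots\oplus f_1}X_{t+1}\oplus N^{b^{t+1}}.\]
By Lemma~\ref{mono} and induction, $f_t$ is an $F_M$-monomorphism whose components $N\to N$ lie in $J^t$. Choose $t$ with $J^t=0$. Then $f_t$ factors through $X_t$, and hence through the minimal left $\add X$-approximation $u$ of $N$. By Lemma~\ref{mono}, $u$ is an $F_M$-monomorphism. Lemma~\ref{ends} now shows that $N$ is a left end, and the exchange sequence starting at $N$ has first map $u$. This sequence is $F_M$-exact and does not split, so its last term is not in $\add M$.
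\end{proof}

In the following proof, the argument that $M_0$ and $M_1$ have no common summand is modelled on the one used by Dehy and Keller for rigid objects~\cite{DK}.

\begin{lem}\label{linked}
Let $N$ be a complement, and let $V\not\simeq N$ be a right end whose exchange sequence is $F^V$-exact. Then $(N,V)$ is an exchange pair.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{key}. The sequence $(\xi)$ is $F^V$-exact, being a pushout of $(\eta)$. Let $g\colon M_1\to M_0$ be any morphism. Then $pg=sr$ for some $s\colon M_0\to V$. Since $p$ is a right $\add M$-approximation, $s=ps_0$ for an endomorphism $s_0$ of $M_0$. Thus $p(g-s_0r)=0$, and
\[g=s_0r+rs_1\]
for an endomorphism $s_1$ of $M_1$. Hence every morphism $M_1\to M_0$ is radical, so $M_1$ and $M_0$ have no common indecomposable summand. As $N$ is a summand of $M_1$, the module $M_0$ is in $\add X$. Therefore $p$ is a minimal right $\add X$-approximation and $M_1\simeq\Omega_XV\simeq U$. Since $U$ is indecomposable, $U\simeq N$.
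\end{proof}

For algebras over a field, our last lemma can be deduced from Tomonaga's criterion~\cite{T}. We give a proof by classical tilting theory, which applies to all artin algebras.

\begin{lem}\label{twocycle}
Let $N$ be a complement and $M=X\oplus N$. Suppose that there are exchange sequences
\[0\to N\to E\to N'\to0\qquad\text{and}\qquad0\to N'\to E'\to N\to0,\]
of which the first is $F_M$-exact. Then $N'$ is a complement.
\end{lem}

\begin{proof}
Set $\Gamma=\End_\L(M)^\op$ and $\Gamma'=\End_\L(X\oplus N')^\op$, and abbreviate $\Hom_\L(M,-)$ to $(M,-)$. Let $P=(M,X)$, and let $S$ be the simple top of $(M,N)$. Let $T$ be the tilting $\Gamma$-module that Proposition~\ref{HX} attaches to the first sequence, and $(\mathcal T,\mathcal F)$ its torsion pair. The module $T$ is generated by its summand $P$. So $\mathcal T$ consists of the modules generated by $P$, and $\mathcal F$ consists of the modules $Y$ with $\Hom_\Gamma(P,Y)=0$, that is, of those whose composition factors are all isomorphic to $S$.

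By the tilting theorem~\cite[Chapter III]{H}, the derived equivalence defined by $T$ identifies each simple $\Gamma'$-module with an object of $\mathcal T$ or of $\mathcal F[1]$. Hence $\Ext^4_{\Gamma'}$ between two simple modules is a group of one of the forms
\[\Ext^4_\Gamma(\mathcal T,\mathcal T),\quad\Ext^4_\Gamma(\mathcal F,\mathcal F),\quad\Ext^5_\Gamma(\mathcal T,\mathcal F),\quad\Ext^3_\Gamma(\mathcal F,\mathcal T).\]
Since $\gldim\Gamma\leq3$, the first three vanish, and $\Ext^3_\Gamma$ is right exact in each variable. It therefore suffices to prove that $\Ext^3_\Gamma(S,P)=0$.

Splicing the two exchange sequences gives a projective resolution
\[0\to(M,N)\to(M,E)\to(M,E')\to(M,N)\to Y\to0\]
of a module $Y$. As $E'\to N$ is a right $\add X$-approximation and does not split, $Y$ is a nonzero module in $\mathcal F$. The group $\Ext^3_\Gamma(Y,P)$ is the cokernel of $\Hom_\L(E,X)\to\Hom_\L(N,X)$, which is zero. Since $S$ embeds in $Y$, right exactness gives $\Ext^3_\Gamma(S,P)=0$.
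\end{proof}

We can now determine all complements.

\begin{thm}\label{main}
Let $\L$ be an artin algebra and $X$ a generator-cogenerator with $\gldim\End_\L(X)>3$. Let $N$ be a complement of $X$, and set $M=X\oplus N$.
\begin{enumerate}
\item[(a)] There is at most one complement of $X$ which is not isomorphic to $N$.
\item[(b)] An indecomposable module $N'$ which is not in $\add M$ is a complement of $X$ if and only if
\[\add(M\oplus N')=\add(M\oplus\Omega_XN\oplus\Omega_X^-N).\]
\item[(c)] If $N'\not\simeq N$ is a complement, then $(N,N')$ or $(N',N)$ is an exchange pair.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from (b), so we prove (b) and (c). By Lemma~\ref{ends} there is at least one exchange pair.

Suppose first that there is exactly one, say $(U,V)$. By Lemma~\ref{onepair}, $U$ and $V$ are complements. By Lemma~\ref{key}(b), a complement other than $V$ is a left end, and so is isomorphic to $U$. Thus $U$ and $V$ are the only complements, which proves (c). For (b) we may assume by duality that $N=U$. Then $\Omega_X^-N\simeq V$, and $\Omega_XN$ is in $\add M$ by Lemma~\ref{ends}. The right hand side in (b) is therefore $\add(M\oplus V)$, and (b) follows.

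Suppose now that there are at least two exchange pairs. Then there are at least two left ends and at least two right ends, so Lemma~\ref{key}(b) and its dual apply to every complement. In particular, $\Omega_XN$ and $\Omega_X^-N$ are indecomposable and not in $\add M$. The equality in (b) thus says that $\Omega_XN\simeq N'\simeq\Omega_X^-N$. Since $N$ is both a left and a right end, this is equivalent to the condition
\begin{equation}\tag{$*$}
\text{$(N,N')$ and $(N',N)$ are exchange pairs.}
\end{equation}
Let $N'\not\simeq N$ be a complement. By the dual of Lemma~\ref{key}(b), $N'$ is a right end whose exchange sequence is $F^{X\oplus N'}$-exact. Lemma~\ref{linked} shows that $(N,N')$ is an exchange pair. Interchanging $N$ and $N'$, we obtain $(*)$, and in particular (c). Conversely, assume $(*)$. The exchange sequence starting at $N$ is $F_M$-exact by Lemma~\ref{key}(b), so $N'$ is a complement by Lemma~\ref{twocycle}.
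\end{proof}

For Auslander generators the theorem reads as follows.

\begin{cor}\label{auslander}
Let $\repdim\L=3$, and let $M=X\oplus N$ be a basic Auslander generator, with $N$ indecomposable and neither projective nor injective.
\begin{enumerate}
\item[(a)] Assume that $X$ is not an Auslander generator, as is the case when $M$ is minimal. Then there is at most one indecomposable $N'\not\simeq N$ such that $X\oplus N'$ is an Auslander generator. It exists if and only if $\Omega_XN\oplus\Omega_X^-N$ has, up to isomorphism, exactly one indecomposable summand outside $\add M$, and then it is this summand.
\item[(b)] Set $M^\star=X\oplus\Omega_X^-N$, and assume that $\add M^\star\neq\add M$. Then $M^\star$ is an Auslander generator if and only if $\Omega_XN$ is in $\add(M\oplus M^\star)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) restates Theorem~\ref{main}. In (b), if $X$ is an Auslander generator, then $\Omega_XN$ and $\Omega_X^-N$ are in $\add X$, and both conditions hold. Assume that it is not. If $N$ is a left end, we apply Theorem~\ref{main}(b) to $N'=\Omega_X^-N$. If $N$ is not a left end, then it is the only right end, by Lemmas~\ref{ends} and~\ref{key}(b). By the dual of Lemma~\ref{ends}, $\Omega_X^-N$ is then in $\add M$, so $\add M^\star=\add X$. Moreover, $\Omega_XN$ is a left end and hence not in $\add M$. So both conditions fail.
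\end{proof}

If the almost split sequence starting at $N$ has its middle term in $\add X$, then $\Omega_X^-N\simeq\tau^{-1}N$, and (b) is the criterion of~\cite[Theorem 2.3]{L1}. The derived equivalence of~\cite[Proposition 2.5]{L1} extends to arbitrary replacements.

\begin{prop}
Let $\repdim\L=3$, and let $X$ be a generator-cogenerator which is not an Auslander generator. If $N$ and $N'$ are indecomposable and $X\oplus N$ and $X\oplus N'$ are Auslander generators, then their endomorphism rings are derived equivalent.
\end{prop}

\begin{proof}
Combine Theorem~\ref{main}(c) with Proposition~\ref{HX}.
\end{proof}

\section{Selfinjective algebras with radical cube zero}

In this section $\L$ is a basic connected selfinjective algebra over an algebraically closed field $k$, of infinite representation type, whose radical $\rrad$ satisfies $\rrad^3=0$. Then $\repdim\L=3$ by~\cite{A}. Slices have been used to construct particular Auslander generators in~\cite{APT},~\cite{AST1} and~\cite{AST2}, and Lada~\cite{L1} showed by an example that not every slice gives one. We determine exactly which slices do.

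We first describe the stable category. The algebra $\L$ is graded by path length, and all its indecomposable projective modules have Loewy length three~\cite{MV}. Let $\mathcal D$ be the stable category of graded modules, with suspension $[1]=\Omega_\L^{-1}$, and let $\langle1\rangle$ be the shift that raises degrees by one. By~\cite{Y}, the module $\L/\rrad\oplus\L/\rrad^2$, graded with its socle in degree zero, is a tilting object of $\mathcal D$. Its endomorphism algebra $H$ is the hereditary algebra given by the separated quiver of $\L$, and $\mathcal D\simeq D^b(\mod H)$.

Every indecomposable nonprojective module is annihilated by $\rrad^2$ and hence is gradable. So the forgetful functor $\pi\colon\mathcal D\to\underline{\mod}\,\L$ is dense. By~\cite{GG}, it preserves indecomposables and almost split triangles, its fibres on indecomposables are the $\langle1\rangle$-orbits, and
\begin{equation}\label{cover}
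\underline{\Hom}_\L(\pi A,\pi B)\simeq\bigoplus_{j\in\mathbb Z}\Hom_{\mathcal D}(A\langle j\rangle,B).
\end{equation}
Each block of $\mathcal D$ contains a graded simple module, and two simple modules joined by an arrow have graded versions in the same block. Hence $\langle1\rangle$ permutes the blocks transitively. Since $H$ is of infinite type~\cite[X.2]{ARS}, so is each of its blocks. The objects $\tau^iP[j]$, with $i,j\in\mathbb Z$ and $P$ an indecomposable projective $H$-module, are therefore pairwise nonisomorphic. They form the \emph{transjective} components of the AR-quiver of $\mathcal D$; see~\cite[I.5]{H}.

\begin{lem}\label{height}
The modules $\Omega_\L^{-n}S$, with $S$ simple and $n\in\mathbb Z$, are pairwise nonisomorphic. They form a union $\mathcal Z$ of components of the stable AR-quiver of $\L$. The preimage of $\mathcal Z$ consists of the transjective components of $\mathcal D$, and $\pi$ maps each of these isomorphically onto a component of $\mathcal Z$.
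\end{lem}

\begin{proof}
Place the simple modules in degree zero and set $\theta=\langle1\rangle[1]$. The indecomposable projective $H$-modules are the objects $S$ and $\theta S$. Since $\tau$ is the composition of $\Omega_\L^2$ with the Nakayama functor, $\tau^{-1}S\simeq\theta^2S'$, where $S\mapsto S'$ is a permutation of the simple modules. Hence the objects $\theta^nS[j]$ run through the transjective objects without repetition. So do the objects $S[n]\langle j\rangle=\theta^jS[n-j]$. The claims now follow from the properties of $\pi$, because for fixed $j$ the objects $\theta^nS[j]$ form a union of components which meets each transjective $\langle1\rangle$-orbit exactly once.
\end{proof}

We define the \emph{height} on $\mathcal Z$ by $h(\Omega_\L^{-n}S)=n$. Then $\tau^{-1}$ raises the height by two. For the projective cover $P$ of a simple module $S$, we have the almost split sequence
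\begin{equation}\label{ar}
0\to\Omega_\L S\to P\oplus\rrad P/\Soc P\to P/\Soc P\to0,
\end{equation}
so every arrow of $\mathcal Z$ raises the height by one. A \emph{slice} is a set $\Sigma$ consisting of one section in each component of $\mathcal Z$. In other words, $\Sigma$ contains one module from each $\tau$-orbit of $\mathcal Z$, and the heights of the modules chosen from adjacent orbits differ by one. This includes the sets of modules obtained in~\cite{L1} from preprojective or preinjective complete slices of $H$. We let $M_\Sigma$ be the direct sum of $\L$ and the modules in $\Sigma$. For $N$ in $\Sigma$, we let $N^+$ be the member of $\Sigma$ in the $\tau$-orbit of $\Omega_\L^{-1}N$.

\begin{thm}\label{slices}
Let $\Sigma$ be a slice. Then $M_\Sigma$ is an Auslander generator if and only if
\[h(N^+)\leq h(N)+3\quad\text{for all $N$ in $\Sigma$}.\]
Otherwise $\gldim\End_\L(M_\Sigma)=4$.
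\end{thm}

\begin{proof}
Set $M=M_\Sigma$, and let $\mathcal S$ be the preimage of $\Sigma$ in $\mathcal D$. Suppose that $K\to B\to C\to K[1]$ is a triangle in which $B\to C$ is a right $\add\mathcal S$-approximation. By~\eqref{cover}, the map $\pi B\to\pi C$ together with a projective cover of $\pi C$ is a right $\add M$-approximation. Hence $\Omega_M\pi C$ and $\pi K$ agree up to summands in $\add M$.

We work in one block of $\mathcal D$. Its transjective components are $\mathcal C_n=\mathcal C_0[n]$, for $n\in\mathbb Z$, and $\mathcal S_n=\mathcal S\cap\mathcal C_n$ is a section. For each $n$, we can identify the block with $D^b(\mod H_n)$, for a hereditary algebra $H_n$ of infinite type, so that $\mathcal S_n$ consists of the indecomposable projective $H_n$-modules~\cite[I.5]{H}. Let $\mathcal U_n$ be the set of objects $Y[j]$, with $Y$ an indecomposable $H_n$-module and $j\geq0$. It consists of the objects $\tau^{-i}P$, with $P$ in $\mathcal S_n$ and $i\geq0$, and of all components that come after $\mathcal C_n$. It is closed under successors, and each indecomposable object $C$ lies in $\mathcal U_n\setminus\mathcal U_{n+1}$ for exactly one $n$.

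Fix such $C$ and $n$. Then $\Hom_{\mathcal D}(\mathcal S_m,C)=0$ for $m>n$. For $m<n$, the objects of $\mathcal S_m$ are negative shifts of $H_n$-modules. Since $H_n$ is hereditary, it follows that
\[\Hom_{\mathcal D}(\mathcal S_m,Y[1])=0\quad\text{for all $m\leq n$ and all $H_n$-modules $Y$.}\]

If $C$ is an $H_n$-module, its projective resolution gives a triangle $P_1\to P_0\to C\to P_1[1]$. By the two vanishing statements, $P_0\to C$ is a right $\add\mathcal S$-approximation. So $\pd_{F_M}\pi C\leq1$.

If $C$ is not an $H_n$-module, then it lies in $\mathcal C_{n+1}$, and $C=\tau^{-i}P[1]$ with $P$ in $\mathcal S_n$ and $i\geq0$. Now $\Hom_{\mathcal D}(\mathcal S,C)=0$, so $\Omega_M\pi C$ agrees with $\pi(\tau^{-i}P)$ up to summands in $\add M$. The previous case applies to $\tau^{-i}P$, and this object is in $\mathcal S$ only for $i=0$. So $\pd_{F_M}\pi C$ is $1$ for $i=0$, and $2$ for $i>0$.

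By Proposition~\ref{gldim}, $\gldim\End_\L(M)$ is at most four. It is three if and only if $\tau^{-1}P[1]$ is in $\mathcal U_{n+1}$ for all blocks, all $n$ and all $P$ in $\mathcal S_n$. For $N=\pi P$, the last condition says that $h(N^+)\leq h(\tau^{-1}\Omega_\L^{-1}N)=h(N)+3$.
\end{proof}

If $N$ is a source of a slice $\Sigma$, replacing $N$ by $\tau^{-1}N$ gives a new slice $\Sigma^\star$. The theorem tells us which of these mutations preserve Auslander generators.

\begin{cor}\label{source}
\begin{enumerate}
\item[(a)] Let $M_\Sigma$ be an Auslander generator and $N$ a source of $\Sigma$. If $\tau\Omega_\L N$ is not in $\Sigma$, then $M_{\Sigma^\star}$ is an Auslander generator. If $\tau\Omega_\L N$ is in $\Sigma$, then replacing $N$ by another indecomposable module never gives an Auslander generator.
\item[(b)] Any two Auslander generators of the form $M_\Sigma$ are connected, through Auslander generators, by mutations at sources and their inverses.
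\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $L$ be the member of $\Sigma$ with $L^+=N$. The number $h(N)-h(L)$ is odd and at most three. The only inequality of Theorem~\ref{slices} that can fail for $\Sigma^\star$ is $h(N)+2\leq h(L)+3$. It fails exactly when $h(N)=h(L)+3$, that is, when $L\simeq\tau\Omega_\L N$. Write $M_\Sigma=X\oplus N$. The almost split sequence starting at $N$ is an exchange sequence for $X$. So $X$ is not an Auslander generator, and by Theorem~\ref{main} the only possible replacement of $N$ is $\tau^{-1}N$.

(b) A member $N$ of $\Sigma$ of least height is a source, and $\tau\Omega_\L N$ is not in $\Sigma$. Choose $m$ larger than all heights occurring in the two slices. Repeated mutation at a member of least height takes both of them to the slice consisting of all modules of heights $m$ and $m+1$.
\end{proof}

\section{Applications and examples}

Let $\L$ be as in Section 3, and assume in addition that it is weakly symmetric. Let $G$ be the graph whose vertices are the simple modules, with $S$ and $T$ adjacent when $\Ext^1_\L(S,T)\neq0$; loops are allowed. Here $\tau S\simeq\Omega_\L^2S$ for every simple module $S$. By~\eqref{ar}, the slices are the sets $\{\Omega_\L^{-a_S}S,\ \Omega_\L^{-b_S}S\}_S$, where the integers $a_S$ are even, the integers $b_S$ are odd, and $|a_S-b_T|=1$ whenever $S$ and $T$ are adjacent.

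\begin{cor}\label{weak}
Such a slice gives an Auslander generator if and only if $|a_S-b_S|\leq3$ for all $S$. All slices give Auslander generators if and only if every vertex of $G$ lies on a closed walk of length three.
\end{cor}

\begin{proof}
The first claim is Theorem~\ref{slices}. A closed walk $S,T,U,S$ gives a sequence $a_S,b_T,a_U,b_S$ whose consecutive terms differ by one, so $|a_S-b_S|\leq3$. Suppose that $S$ lies on no such walk. If $G$ is not bipartite, let $a_T$ and $b_T$ be the least even and the least odd length of a walk from $S$ to $T$. This defines a slice with $a_S=0$ and $b_S\geq5$. If $G$ is bipartite, take $(a_T,b_T)=(0,5)$ on one part and $(4,1)$ on the other.
\end{proof}

In the three examples of~\cite[Section 4]{L1}, the graph $G$ is a path with a loop at each end, with two, four and five vertices. Corollary~\ref{weak} shows that every slice gives an Auslander generator in the first two examples, and that the middle vertex is the only obstruction in the third.

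Our first example is a mutation at a vertex of a slice which is neither a source nor a sink.

\begin{example}
Let $\L$ be given by the quiver with vertex set $\mathbb Z/3\mathbb Z$ and arrows $x\colon i\to i+1$ and $y\colon i\to i-1$, with relations $x^2$, $y^2$ and $xy-yx$. Let $P_i$ be the projective cover of the simple module $S_i$. Set $Q_i=P_i/\Soc P_i$ and $W=\tau^{-1}S_0\simeq(Q_1\oplus Q_2)/S_0$, and let
\[X=\L\oplus W\oplus S_1\oplus S_2\oplus Q_0\oplus Q_2.\]
By Corollary~\ref{weak}, $X\oplus Q_1$ is an Auslander generator. Its slice contains the path $S_2\to Q_1\to W$, so neither the mutation of~\cite{L1} nor its dual applies to $Q_1$. Let $R$ be the module of length two with top $S_2$ and socle $S_1$. There are nonsplit exact sequences
\[0\to Q_1\to W\to R\to0\qquad\text{and}\qquad0\to R\to P_1\oplus S_2\to Q_1\to0.\]
Up to multiples of the inclusion into $W$, every map from $Q_1$ to a nonprojective indecomposable summand of $X$ factors through the projection $Q_1\to S_1$, which extends to $W$. So $Q_1\to W$ is a left $\add X$-approximation. Every map from $W$, $S_1$, $S_2$ or $Q_2$ to $Q_1$ has its image in $S_2$. Every map $Q_0\to Q_1$ lifts to $\rrad P_1$, since $Q_0$ is projective over $\L/\rrad^2$. So $P_1\oplus S_2\to Q_1$ is a right $\add X$-approximation.

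Hence $\Omega_XQ_1\simeq R\simeq\Omega_X^-Q_1$. In particular $X$ is not an Auslander generator, and $X\oplus R$ is one by Theorem~\ref{main}. The module $R$ is $\Omega_\L$-periodic, so this Auslander generator does not come from a slice.
\end{example}

The next two examples show that the hypotheses of Corollary~\ref{auslander}(a) are needed. In the first, $X$ is already an Auslander generator.

\begin{example}
Let $\L$ be the Kronecker algebra over $k$, let $X=\L\oplus D\L$, and let $R$ be any of the infinitely many indecomposable modules of length two. For an indecomposable noninjective module $C$ we have $\Hom_\L(D\L,C)=0$, so $\Omega_{X\oplus R}C$ is a submodule of some $\L^a\oplus R^b$. Such a submodule is the direct sum of a projective module and a submodule of $R^b$, and hence is in $\add(\L\oplus R)$. Thus all the modules $X\oplus R$ are Auslander generators.
\end{example}

In every representation dimension larger than three, the number of replacements is unbounded, and they need not be linked by exchange sequences.

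\begin{example}
Let $d\geq2$ and $s\geq d+2$. Let $\L_0$ be the path algebra over $k$ of the linearly oriented quiver of type $A_{s+2}$. We label its indecomposable modules by intervals $[a,b]$, so that $\Hom([a,b],[a',b'])\neq0$ if and only if $a\leq a'\leq b\leq b'$. Let $X_0$ be the direct sum of all indecomposable modules except
\[[i,i]\quad(2\leq i\leq d),\qquad W_j=[d+1,j]\quad(d+1\leq j\leq s),\qquad V=[d+2,s+1].\]
This is a generator-cogenerator. The almost split sequences ending at $V$ and at $[i,i]$, together with the approximations $[d,j]\to W_j$, give
\[\Omega_{X_0}V=W_s,\qquad\Omega_{X_0}W_j=[d,d],\qquad\Omega_{X_0}[i,i]=[i-1,i-1].\]
So the relative projective dimensions of $[i,i]$, $W_j$ and $V$ are $i-1$, $d$ and $d+1$.

Now add any one of the modules $W_t$ to $X_0$. The resolutions of $[i,i]$, and of $W_j$ for $j<t$, do not change. For $j>t$, the minimal approximation of $W_j$ becomes $[d,j]\oplus W_t\to W_j$, whose kernel $[d,t]$ is in $\add X_0$. Hence $W_s$ now has relative projective dimension at most one, and $V$ at most two. Therefore
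\[\gldim\End_{\L_0}(X_0\oplus W_t)\leq d+2<\gldim\End_{\L_0}(X_0).\]
The exterior algebra $\L_1$ in $d+1$ variables has representation dimension $d+2$ by~\cite{R}. Let $X_1$ be an Auslander generator of $\L_1$, and set $\L=\L_0\times\L_1$ and $X=X_0\oplus X_1$. Then $\repdim\L=d+2$, and $X$ is not an Auslander generator, but all $s-d$ modules $X\oplus W_t$ are. No two of the $W_t$ form an exchange pair, since $\Omega_XW_t=[d,d]$.
\end{example}

Finally, Lada asked in~\cite{L2} whether all minimal Auslander generators of an artin algebra have the same number of indecomposable nonprojective summands. They do not, so in general they are not all connected by mutation.

\begin{example}
Let $\L$ be the algebra over $k$ with radical square zero and quiver
\[0\rightrightarrows1\to2\to3\to4\to5,\]
where $S_5$ is projective. It is of infinite type. Its indecomposable modules are the Kronecker modules supported on $\{0,1\}$, the simple modules, and the projective-injective modules $P_1,\ldots,P_4$. For $I\subseteq\{1,2,3,4\}$, let $M_I$ be the basic module with
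\[\add M_I=\add\Bigl(\L\oplus D\L\oplus\bigoplus_{i\in I}S_i\Bigr).\]
Let $C$ be indecomposable and not in $\add M_I$. There is no nonzero map to $C$ from the two indecomposable injective modules which are not projective. Every map from a simple summand of $M_I$ to $C$ has its image in the radical of $C$, and so lifts to the projective cover. Hence $\Omega_{M_I}C\simeq\Omega_\L C$. This module is $S_{i+1}$ if $C=S_i$, and a nonzero direct sum of copies of $S_1$ otherwise.

It follows that $M_I$ is an Auslander generator if and only if $I$ contains $1$ and meets both $\{2,3\}$ and $\{3,4\}$. So $M_{\{1,3\}}$ and $M_{\{1,2,4\}}$ are both minimal Auslander generators. They have different numbers of indecomposable summands, and in particular their endomorphism rings are not derived equivalent.
\end{example}

\end{document}
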